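\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tT}{\widetilde T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Szpiro inequality for symplectic torus fibrations]{On the Szpiro inequality and level structures for symplectic torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semistable families of abelian varieties over the projective line satisfy a Szpiro inequality and carry level structures of bounded level only. For elliptic curves, both facts follow from the monodromy alone. We determine exactly when this remains true in higher dimension, for degenerations of toric rank one. With at most six singular fibers the monodromy forces both properties, with seven it forces only the second, and with eight it forces neither. As an application, we construct simply connected symplectic Calabi--Yau six-manifolds with unbounded Betti numbers which are fibered in principally polarized tori with exactly eight singular fibers.
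\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $V=\Z^{2g}$ is equipped with the standard unimodular alternating form $\ip{\ }{\ }$.

Consider a semistable elliptic surface over $\PP^1$ with $s>0$ singular fibers, of types $I_{k_1},\dots,I_{k_s}$. The Szpiro inequality states that
\begin{equation}\label{eq:szpiro}
k_1+\dots+k_s\le 6(s-2).
\end{equation}
In particular some $k_i$ is at most $5$, so the family has no full level $N$ structure for $N\ge6$. Bogomolov discovered that \eqref{eq:szpiro} is a statement about the monodromy, and that it needs no complex structure \cite{ABKP00,Zha01}. For families of curves of higher genus, a topological Szpiro inequality was conjectured in \cite{BKP02} and proved there in the hyperelliptic case. A linear bound for all Lefschetz fibrations was then obtained by gauge theory in \cite{BK03}.

The other natural generalization of an elliptic curve is an abelian variety. A semistable degeneration of principally polarized abelian varieties of toric rank one has monodromy $T_v^k$, where $k>0$, $v\in V$ is primitive, and $T_v(x):=x+\ip{v}{x}v$. This leads to the following notion.

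\begin{defn}\label{defn:fact}
A \emph{positive factorization} in $\Sp(2g,\Z)$ is a relation
$$T_{v_1}^{k_1}\cdots T_{v_s}^{k_s}=1$$
with $s\ge1$, primitive vectors $v_i\in V$, and positive integers $k_i$. The $v_i$ are its \emph{vanishing cycles}. Its \emph{length} is $m:=\sum k_i$, and its \emph{rank} $r$ is the dimension of the span of the $v_i$. Its \emph{Hodge degree} $\lambda$ is the class in $\pi_1\Sp(2g,\R)=\Z$ of the associated loop (see Definition \ref{defn:degree}).
\end{defn}

\begin{ques}[Topological Szpiro inequality]\label{q:szpiro}
Is the length of a positive factorization bounded in terms of $g$ and $s$? Is it bounded in terms of $g$ and $\lambda$?
\end{ques}

\begin{ques}[Topological boundedness of level structures]\label{q:level}
Suppose that the monodromy is trivial modulo $N$, that is, $N$ divides every $k_i$. Is $N$ bounded in terms of $g$ and $s$?
\end{ques}

If the factorization comes from a holomorphic family, then $\lambda$ is the degree of the moduli part in the canonical bundle formula, and all the answers are affirmative. Indeed, the height formula of \cite{dJS22} and the Arakelov inequality \cite{Fal83,Del87} give
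\begin{equation}\label{eq:hol}
m\le12\lambda\le 6g(s-2).
\end{equation}
Level structures over $\PP^1$ were bounded in general by Nadel \cite{Nad89}; see \cite{LY26} for uniform bounds on torsion. The questions above ask whether Bogomolov's method can reach these results. They are the abelian counterpart of the conjecture in \cite{BKP02}, although we have not seen them stated in print for $g\ge2$.

\medskip

\noindent\textbf{Answers to the questions}. All the answers are negative for every $g\ge2$, and we find the exact point at which each statement breaks down.

\medskip

\noindent\textit{The number of singular fibers}. Our main result is the following trichotomy.

\begin{thm}\label{thm:main}
Let $g\ge2$.
\begin{enumerate}
\item Every positive factorization with $s\le6$ satisfies $m\le6(s-2)$.
\item Every positive factorization with $s=7$ satisfies $\min k_i\le5$. However, for each $n\ge1$ there is one with $s=7$, $\lambda=2$, and $m=2n^2+24$.
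\item For each $N\ge3$ with $N\not\equiv2\pmod4$, there is a positive factorization with $s=8$, $\lambda=2$, and $k_1=\dots=k_8=N$. When $g=2$, its vanishing cycles generate $V$.
\end{enumerate}
\end{thm}

By (3), eight singular fibers suffice for a level structure of any prescribed level. For holomorphic families, \eqref{eq:hol} allows only $N\le3$ in (3). The value $3$ is attained by the fiber product of two Hesse pencils with no common singular fiber.

\medskip

\noindent\textit{The Hodge degree}. The next theorem shows that the Arakelov inequality and the positivity of the moduli part are topological. Thus it is exactly the first inequality of \eqref{eq:hol} that fails.

\begin{thm}\label{thm:degree}
Let $g\ge1$.
\begin{enumerate}
\item Every positive factorization satisfies $2\le r\le2\lambda\le s-r$.
\item If $\lambda=1$, then $m$ divides $12$.
\item If $g\ge2$, then for every $\lambda\ge2$ and every even $m\ge12\lambda$ there is a positive factorization of Hodge degree $\lambda$ and length $m$. If $g=2$, then the length is always even.
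\end{enumerate}
\end{thm}

Conjugation-invariant norms on higher rank groups such as $\SL(3,\Z)$ are bounded \cite{BIP08}, so some failure of the Szpiro inequality might be expected on general grounds. We do not use results of that kind, and our relations are explicit.

\medskip

\noindent\textbf{Symplectic Calabi--Yau manifolds}. Every positive factorization is the monodromy of a symplectic manifold, and the canonical bundle formula holds for it.

\begin{thm}\label{thm:realize}
Fix a positive factorization with $g\ge2$. Then there are a closed symplectic manifold $X$ of dimension $2g+2$, a tame almost complex structure on $X$, and a pseudoholomorphic map $f:X\to\PP^1$ with the following properties.
\begin{enumerate}
\item Away from $s$ points, $f$ is a bundle of $2g$-tori with the given monodromy. Near the $i$-th point, it is the product of an elliptic fibration having a fiber of type $I_{k_i}$ with a fixed abelian variety.
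\item $c_1(X)=(2-\lambda)f^*[\mathrm{pt}]$ in $H^2(X,\Z)$.
\item $\pi_1(X)$ is a quotient of $V/\sum\Z v_i$, the Euler characteristic of $X$ is zero, and $b_2(X)\ge m-s$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:cy}
For each $N\ge3$ with $N\not\equiv2\pmod 4$, there is a closed simply connected symplectic six-manifold $X_N$ with $c_1(X_N)=0$ which is fibered over $\PP^1$ in four-tori, with monodromy trivial modulo $N$ and exactly eight singular fibers, each of the form $I_N\times T^2$. We have $b_2(X_N)\ge8N-8$ and $b_3(X_N)=2b_2(X_N)+2$. For large $N$, the symplectic form is not deformation equivalent to a K\"ahler form.
\end{cor}

Symplectic Calabi--Yau six-manifolds with unbounded topology were constructed by Fine and Panov \cite{FP13}, and Akhmedov \cite{Akh14} obtained examples as symplectic sums along four-tori. The new feature of Corollary \ref{cor:cy} is that the polarization of the fiber, the number of singular fibers, and the Hodge degree are all fixed. By contrast, projective Calabi--Yau threefolds fibered in abelian surfaces form a bounded family \cite{EFGMS25}.

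\medskip

\noindent\textbf{Structure of the paper}. Section \ref{sec:prelim} collects facts on transvections, the Maslov index, and quadratic forms. Section \ref{sec:bounds} contains the positive results. Section \ref{sec:long} constructs the relations and completes the proofs of Theorems \ref{thm:main} and \ref{thm:degree}. Theorem \ref{thm:realize} and Corollary \ref{cor:cy} are proved in Section \ref{sec:symp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transvections}
For $v\in V_\R$ and $t\in\R$, put $T_v^t(x):=x+t\ip vx v$. This one-parameter subgroup lifts to a one-parameter subgroup $\tT_v^t$ of the universal cover $\widetilde\Sp(2g,\R)$. For $M\in\Sp(2g,\R)$ we have $MT_v^tM^{-1}=T_{Mv}^t$, and likewise for the lifts.

\begin{lem}\label{lem:isotropic}
Let $L\subset V_\R$ be an isotropic subspace, $u_1,\dots,u_p\in L$, and $t_1,\dots,t_p\in\R$.
\begin{enumerate}
\item The product $\tT_{u_1}^{t_1}\cdots\tT_{u_p}^{t_p}$ depends only on the tensor $\sum t_j\,u_j\otimes u_j$.
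\item If $p\ge1$, every $u_j\neq0$, and every $t_j>0$, then $T_{u_1}^{t_1}\cdots T_{u_p}^{t_p}\ne1$.
\end{enumerate}
\end{lem}
\begin{proof}
The product $P:=T_{u_1}^{t_1}\cdots T_{u_p}^{t_p}$ is the map $x\mapsto x+\sum t_j\ip{u_j}xu_j$. This formula defines a homomorphism from the vector group $\operatorname{Sym}^2L$ to $\Sp(2g,\R)$. It lifts uniquely to the universal cover, which gives (1). For (2), note that $\ip{Px-x}{x}=\sum t_j\ip{u_j}{x}^2$.
\end{proof}

\subsection{The Maslov index}
Let $(E,\Omega)$ be a symplectic vector space and $L(t)$ a smooth path of Lagrangian subspaces. Its \emph{velocity} is the quadratic form on $L(t)$ given by $\xi(t)\mapsto\Omega(\xi(t),\dot\xi(t))$, where $\xi$ is any smooth section of the path. We use the following standard facts \cite{Arn67,RS93}.

\begin{thm}\label{thm:maslov}
The Maslov index $\mu$ identifies the fundamental group of the Lagrangian Grassmannian of $E$ with $\Z$, and it has these properties.
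\begin{enumerate}
\item Let $K$ be a Lagrangian subspace and $L(t)$ a piecewise smooth loop that is transverse to $K$ at its corners. Suppose that each nonzero intersection $L(t)\cap K$ is a line on which the velocity is positive. Then $\mu$ is the number of such times $t$.
\item Let $E=V_\R\oplus V_\R$ with $\Omega((x,y),(x',y'))=\ip x{x'}-\ip y{y'}$. The map sending $M$ to its graph $L(M)$ identifies $\pi_1\Sp(2g,\R)$ with $2\Z$.
\end{enumerate}
\end{thm}

\begin{defn}\label{defn:degree}
Let $\zeta\in\pi_1\Sp(2g,\R)\subset\widetilde\Sp(2g,\R)$ be the central element whose graph has Maslov index $2$. The \emph{Hodge degree} of a positive factorization is the integer $\lambda$ such that
$$\tT_{v_1}^{k_1}\cdots\tT_{v_s}^{k_s}=\zeta^\lambda.$$
\end{defn}

Since $\zeta$ is central, $\lambda$ is additive under concatenation and is unchanged by cyclic permutations of the factors. It is also unchanged by the standard embedding $\Sp(2g,\Z)\subset\Sp(2g+2,\Z)$.

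\subsection{Quadratic forms}
We need the following local-global principle.

\begin{thm}[{\cite[Chapter 9, Theorem 1.5]{Cas78}}]\label{thm:cassels}
Let $Q$ be a nondegenerate indefinite integral quadratic form in at least four variables. A nonzero integer that is represented by $Q$ over $\Z_p$ for every prime $p$ is represented by $Q$ over $\Z$.
\end{thm}

\begin{lem}\label{lem:equation}
Let $N\ge3$ be an integer with $N\not\equiv2\pmod4$. Then the equation
\begin{equation}\label{eq:quaternary}
(x^2-Nxy+y^2)+(z^2-Nzw+w^2)=-1
\end{equation}
has a solution in integers.
\end{lem}
\begin{proof}
The form is nondegenerate and indefinite because $N^2-4>0$. By Theorem \ref{thm:cassels}, it suffices to solve the equation over each $\Z_p$. For odd $p$, take $y=w=0$ and solve $x^2+z^2=-1$.

Now let $p=2$. If $N$ is odd, take $y=1$ and $z=w=0$. Then $x^2-Nx+2$ has a simple root modulo $2$, and Hensel's lemma applies. If $4\mid N$, take $y=z=1$, with $w=0$ when $N\equiv4\pmod8$ and $w=2$ when $8\mid N$. The equation becomes
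$$(x-N/2)^2=N^2/4-3\qquad\text{or}\qquad(x-N/2)^2=N^2/4+2N-7,$$
respectively. In both cases the right-hand side is $1$ modulo $8$, so it is a square in $\Z_2$.
\end{proof}

For $N=z^2+3$, an explicit solution of \eqref{eq:quaternary} is given by $x=y=1$ and $w=0$.

\section{Bounds from the Maslov index}\label{sec:bounds}
This section establishes the inequalities that do follow from the monodromy.

\begin{prop}\label{prop:sandwich}
Every positive factorization satisfies $2\le r\le2\lambda\le s-r$.
\end{prop}
\begin{proof}
Let $W\subset V_\R$ be the span of the $v_i$. It is not isotropic by Lemma \ref{lem:isotropic}(2), so $r\ge2$.

\medskip

\noindent\textbf{Step 1}. We describe the loop of Lagrangian subspaces.

Put $P_0:=1$, $P_i:=P_{i-1}T_{v_i}^{k_i}$, and $L_i:=L(P_i)$, so that $L_s=L_0$. The arcs
$$\gamma_i(t):=L(P_{i-1}T_{v_i}^t),\qquad0\le t\le k_i,$$
form a loop of Maslov index $2\lambda$. Each $\gamma_i(t)$ contains
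$$H_i:=\{(x,P_{i-1}x)\mid\ip{v_i}x=0\}$$
as a hyperplane. The Lagrangian subspaces containing $H_i$ form a circle, and $\gamma_i$ is an embedded arc in that circle. For $M=P_{i-1}T_{v_i}^t$, the velocity of $\gamma_i$ is
$$(x,Mx)\longmapsto-\ip{Mx}{\dot Mx}=\ip{v_i}x^2.$$
It is nonnegative, with kernel $H_i$. Finally, a vector is fixed by every $P_i$ if and only if it is orthogonal to every $v_i$. Hence $\bigcap L_i$ has codimension $r$ in $L_0$.

\medskip

\noindent\textbf{Step 2}. We compute the Maslov index in an affine chart.

Choose a Lagrangian subspace $K$ transverse to all the $L_i$. A Lagrangian subspace $L$ transverse to $K$ is the graph of a linear map $A:L_0\to K$, and we attach to it the quadratic form $Q_L(\xi):=\Omega(\xi,A\xi)$ on $L_0$. Under projection along $K$, the intersection $L\cap L'$ corresponds to the kernel of $Q_L-Q_{L'}$, and the velocity of a path corresponds to the derivative of $Q_L$. Since $L_{i-1}\cap L_i=H_i$, we can write
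$$Q_{L_i}-Q_{L_{i-1}}=\epsilon_i\ell_i^2$$
with $\epsilon_i=\pm1$ and $\ell_i$ a nonzero linear form.

The circle containing $\gamma_i$ consists of the forms $Q_{L_{i-1}}+\rho\,\ell_i^2$ for $\rho\in\R$, together with one point $\rho=\infty$. At that point the subspace meets $K$ in a line, which is not contained in $H_i$. By Step 1, $\gamma_i$ travels from $\rho=0$ to $\rho=\epsilon_i$ in the increasing direction. It therefore passes through $\infty$ exactly when $\epsilon_i=-1$, and it does so with positive velocity on that line. By Theorem \ref{thm:maslov}(1),
$$2\lambda=\#\{i\mid\epsilon_i=-1\},\qquad s-2\lambda=\#\{i\mid\epsilon_i=1\}.$$

\medskip

\noindent\textbf{Step 3}. We bound both numbers from below.

Since $L_s=L_0$, we have
$$\sum_{\epsilon_i=1}\ell_i^2=\sum_{\epsilon_i=-1}\ell_i^2.$$
The kernel of each side is the common kernel of the linear forms occurring in it. Thus both kernels equal $\bigcap_{i=1}^s\ker\ell_i=\bigcap L_i$, which has codimension $r$. Each sum therefore has at least $r$ terms.
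\end{proof}

For $g=1$, we recover Bogomolov's theorem.

\begin{lem}\label{lem:genusone}
A positive factorization in $\SL(2,\Z)$ satisfies $m=12\lambda\le6(s-2)$.
\end{lem}
\begin{proof}
The preimage of $\SL(2,\Z)$ in the universal cover is the braid group on three strands. Its standard generators are $\tT_a$ and $\tT_b$ for a symplectic basis $a,b$, and the kernel of the projection is generated by $(\tT_a\tT_b)^6$ \cite[Section 10]{Mil71}. For primitive $v$, the element $\tT_v$ is conjugate to $\tT_a$. Passing to the abelianization gives $m=12|\lambda|$. We conclude by Proposition \ref{prop:sandwich}.
\end{proof}

\begin{lem}\label{lem:smallrank}
A positive factorization of rank $r\le3$ satisfies $\min k_i\le5$. If $r=2$, then $m$ divides $12\lambda$ and $m\le6(s-2)$.
\end{lem}
\begin{proof}
Let $W\subset V_\R$ be the span of the $v_i$ and $R$ its radical. Since $W$ is not isotropic, the lattice $\Lambda:=(W\cap V)/(R\cap V)$ has rank two. The induced form on $\Lambda$ is $d$ times a unimodular form, for some integer $d\ge1$.

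If $v_i\in R$, then $T_{v_i}$ acts trivially on $\Lambda$. Otherwise, write the image of $v_i$ as $c_iw_i$ with $c_i\ge1$ and $w_i$ primitive. Then $T_{v_i}$ acts as the $dc_i^2$-th power of the transvection along $w_i$ for the unimodular form. We obtain a positive factorization in $\SL(2,\Z)$ with $s'\ge1$ factors and exponents $dc_i^2k_i$. By Lemma \ref{lem:genusone}, these exponents have sum less than $6s'$. Hence some $k_i$ is at most $5$.

If $r=2$, then $s'=s$, every $c_i$ equals $1$, and $V_\R=W\oplus W^\perp$. The loop of the factorization is constant on $W^\perp$, so the two factorizations have the same Hodge degree. Therefore $dm=12\lambda\le6(s-2)$.
\end{proof}

\section{Long factorizations}\label{sec:long}
In this section $g=2$, and $a_1,b_1,a_2,b_2$ is a basis of $V$ with $\ip{a_i}{b_j}=\delta_{ij}$ and $\ip{a_i}{a_j}=\ip{b_i}{b_j}=0$. The examples for larger $g$ are obtained through the standard embedding.

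We begin with the monodromy of one of Beauville's elliptic surfaces \cite{Bea82}.

\begin{lem}\label{lem:beauville}
If $a,b\in V$ satisfy $\ip ab=1$, then
$$T_a^9\,T_{b-6a}\,T_{b-3a}\,T_b=1\qquad\text{and}\qquad T_b\,T_{b+3a}\,T_{b+6a}\,T_a^9=1$$
are positive factorizations of Hodge degree $1$.
\end{lem}
\begin{proof}
In the basis $a,b$ of the plane that they span,
\begin{equation}\label{eq:matrices}
T_a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_b=\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\end{equation}
and both maps are the identity on the orthogonal complement. The matrix $T_a^3T_b$ has trace $-1$, so $(T_a^3T_b)^3=1$. Moving the powers of $T_a$ to the left gives the first relation. For the second, replace $b$ by $b+6a$ and permute cyclically. In both cases $r=2$ and $s=4$, so $\lambda=1$ by Proposition \ref{prop:sandwich}.
\end{proof}

The first construction rewrites two commuting transvections as a long word, in the manner of the lantern relation.

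\begin{prop}\label{prop:seven}
\begin{enumerate}
\item For each $n\ge1$, there is a positive factorization with $s=7$, $\lambda=2$, and $m=2n^2+24$.
\item For each even $m\ge24$, there is a positive factorization of length $m$ with $\lambda=2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u,u'\in b_1+\Z b_2$. Then $\ip{a_1}u=\ip{a_1}{u'}=1$. Concatenate the first relation of Lemma \ref{lem:beauville} for $(a_1,u)$ with the second for $(a_1,u')$, and permute cyclically. This gives
\begin{equation}\label{eq:concat}
T_{a_1}^{18}\,T_{u-6a_1}\,T_{u-3a_1}\,\bigl(T_u\,T_{u'}\bigr)\,T_{u'+3a_1}\,T_{u'+6a_1}=1,
\end{equation}
a positive factorization with $s=7$, $\lambda=2$, and $m=24$.

For (1), take $u=b_1+nb_2$ and $u'=b_1-nb_2$. Then
$$u\otimes u+u'\otimes u'=2\,b_1\otimes b_1+2n^2\,b_2\otimes b_2,$$
so $\tT_u\tT_{u'}=\tT_{b_1}^2\tT_{b_2}^{2n^2}$ by Lemma \ref{lem:isotropic}(1). Substituting this in \eqref{eq:concat} preserves $s$ and $\lambda$, and increases $m$ by $2n^2$.

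For (2), take $u=b_1$ and $u'=b_1+db_2$ with $d\ge2$. The same lemma gives
$$\tT_u\tT_{u'}=\tT_{b_1+b_2}\,\tT_{b_1+(d-1)b_2}\,\tT_{b_2}^{2d-2},$$
and this substitution increases $m$ by $2d-2$.
\end{proof}

The second construction makes all the exponents large at once. It consists in finding a product of four powers of transvections that is conjugate to its own inverse.

\begin{prop}\label{prop:eight}
Let $N\ge3$ with $N\not\equiv2\pmod4$. Then there is $M\in\Sp(4,\Z)$ such that
\begin{equation}\label{eq:eight}
T_{a_1}^N\,T_{b_1}^N\,T_{a_2}^N\,T_{b_2}^N\;T_{Ma_1}^N\,T_{Mb_1}^N\,T_{Ma_2}^N\,T_{Mb_2}^N=1.
\end{equation}
This positive factorization has Hodge degree $2$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We reverse the product of the first four factors by an anti-symplectic map.

Write $V=\Z^2\oplus\Z^2$ using the bases $a_1,b_1$ and $a_2,b_2$, and put
$$\theta:=\begin{pmatrix}-N&1\\-1&0\end{pmatrix},\qquad\sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
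Then $\det\theta=1$, $\theta^2+N\theta+1=0$, and $\sigma\theta\sigma=\theta^{-1}$. By \eqref{eq:matrices}, the product $T_{a_i}^NT_{b_i}^N$ acts on the $i$-th summand as
$$\begin{pmatrix}1-N^2&N\\-N&1\end{pmatrix}=1+N\theta=-\theta^2.$$
Hence $G:=T_{a_1}^NT_{b_1}^NT_{a_2}^NT_{b_2}^N$ equals $(-\theta^2)\oplus(-\theta^2)$. The automorphism $S:=\sigma\oplus\sigma$ multiplies the form by $-1$ and satisfies $SGS^{-1}=G^{-1}$.

\medskip

\noindent\textbf{Step 2}. We find an anti-symplectic map that commutes with $G$.

For $\alpha$ in the commutative ring $\Z[\theta]$, let $\bar\alpha\in\Z[\theta]$ be the adjugate matrix. It is the adjoint of $\alpha$ for the alternating form on $\Z^2$. For $\alpha=x+y\theta$, we have
$$\alpha\bar\alpha=\det\alpha=x^2-Nxy+y^2.$$
By Lemma \ref{lem:equation}, there are $\alpha,\beta\in\Z[\theta]$ with $\alpha\bar\alpha+\beta\bar\beta=-1$. Consider the following endomorphism $A$ of $V$ and its adjoint $A^\dagger$:
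$$A:=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},\qquad A^\dagger=\begin{pmatrix}\bar\alpha&-\beta\\\bar\beta&\alpha\end{pmatrix}.$$
Then $A^\dagger A=-1$, so $A$ is an automorphism of $V$ that multiplies the form by $-1$. Its entries lie in $\Z[\theta]$, so it commutes with $G$.

\medskip

\noindent\textbf{Step 3}. We assemble the relation.

The automorphism $M:=AS$ is symplectic, and $MGM^{-1}=G^{-1}$. The identity $G\cdot MGM^{-1}=1$ is \eqref{eq:eight}. Since $r=4$ and $s=8$, Proposition \ref{prop:sandwich} gives $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sandwich} gives $s\ge2r$. If $s\le7$, then $r\le3$, and $\min k_i\le5$ by Lemma \ref{lem:smallrank}. If $r=3$, then $2\lambda\ge4$ and hence $s\ge7$. Thus $s\le6$ forces $r=2$, and Lemma \ref{lem:smallrank} gives (1). The examples in (2) and (3) are those of Propositions \ref{prop:seven}(1) and \ref{prop:eight}. The vanishing cycles in \eqref{eq:eight} include a basis of $\Z^4$.
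\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Part (1) is Proposition \ref{prop:sandwich}. If $\lambda=1$, then $r=2$, so (2) follows from Lemma \ref{lem:smallrank}. For (3), concatenate a factorization from Proposition \ref{prop:seven}(2) with $\lambda-2$ copies of a relation from Lemma \ref{lem:beauville}. Finally, the isomorphism $\Sp(4,\Z/2)\cong S_6$ takes transvections to transpositions, so $m$ is even when $g=2$.
\end{proof}

\section{Symplectic torus fibrations}\label{sec:symp}
We now turn positive factorizations into manifolds. The symplectic form is obtained by the method of Thurston and Gompf \cite{Thu76,Gom05}.

\begin{proof}[Proof of Theorem \ref{thm:realize}]
\noindent\textbf{Step 1}. We construct $X$ and an almost complex structure $J$.

Choose $p_1,\dots,p_s\in\PP^1$ and let $U$ be their complement. The factorization defines a local system $\mathbb V$ on $U$ with fiber $V$ and counterclockwise monodromy $T_{v_i}^{k_i}$ around $p_i$. Let $X_U:=\mathbb V_\R/\mathbb V$. This flat torus bundle carries a closed $2$-form $\omega_V$ which is $\ip{\ }{\ }$ on the fibers and vanishes on horizontal vectors.

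For each $i$, choose $v_i'\in V$ with $\ip{v_i}{v_i'}=1$. Then $V=(\Z v_i+\Z v_i')\oplus V_i$, where $V_i$ is the orthogonal complement. A compatible complex structure on $V_i\otimes\R$ makes $A_i:=(V_i\otimes\R)/V_i$ an abelian variety. On a small disc $\Delta_i$ with coordinate $q$ centered at $p_i$, let $E_i\to\Delta_i$ be the minimal regular model of the Tate curve
$$\mathbb C/(\Z+\Z\tau),\qquad\tau=\frac{k_i}{2\pi\sqrt{-1}}\log q.$$
Its central fiber has type $I_{k_i}$. Write the fiber coordinate as $z=x+y\tau$ with $x,y$ real. Sending $v_i$ to $1$ and $v_i'$ to $\tau$ identifies $X_U$ with $E_i\times A_i$ over the punctured disc $\Delta_i^*$. Gluing in these pieces gives a closed manifold $X$ and a map $f:X\to\PP^1$ as in (1). The zero section of $X_U$ extends to a section of $f$.

The space of compatible complex structures on $V_\R$ is contractible. After shrinking the discs, the fiberwise complex structures over the $\Delta_i^*$ therefore extend to a family of compatible linear complex structures on all the fibers of $X_U$. Define $J$ on $X_U$ by this family on vertical vectors and by the complex structure of $\PP^1$ on horizontal vectors. The horizontal leaves $z=x+y\tau(q)$ are holomorphic, so $J$ agrees with the complex structure of $E_i\times A_i$. Hence $J$ extends to $X$, and $f$ is pseudoholomorphic.

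\medskip

\noindent\textbf{Step 2}. We construct a symplectic form that tames $J$.

Over $\Delta_i^*$ we have $\omega_V=dx\wedge dy+\omega_i$, with $\omega_i$ a flat K\"ahler form on $A_i$. Since $E_i$ is projective over $\Delta_i$, it has a K\"ahler form $\eta_i$ with fibers of area $1$.

By the Wang sequence, $H_2(E_i|_{\Delta_i^*},\R)$ is spanned by a fiber and by the torus $\{y=0,\ |q|=c\}$. The form $dx\wedge dy$ vanishes on this torus. So does the integral of $\eta_i$, because the torus bounds the solid torus $\{|e^{2\pi\sqrt{-1}z}|=1,\ |q|\le c\}$ in $E_i$. Therefore $\eta_i-dx\wedge dy=d\beta_i$ over $\Delta_i^*$, for some $1$-form $\beta_i$.

Choose a compactly supported function $\rho_i:\Delta_i\to[0,1]$ equal to $1$ near $p_i$. The closed form
$$\omega':=\omega_V+\sum_id(\rho_i\beta_i)$$
equals the K\"ahler form $\eta_i+\omega_i$ near $f^{-1}(p_i)$, so it extends to $X$. On a smooth fiber over $\Delta_i$ it restricts to $(1-\rho_i)\,dx\wedge dy+\rho_i\eta_i+\omega_i$. Thus $\omega'(\xi,J\xi)>0$ for every nonzero $\xi\in\ker df$.

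The unit vectors $\xi$ with $\omega'(\xi,J\xi)\le0$ form a compact set disjoint from $\ker df$. Hence, if $\omega_{\PP^1}$ is a K\"ahler form on $\PP^1$ and $C\gg0$, the closed form $\omega'+Cf^*\omega_{\PP^1}$ tames $J$. In particular it is symplectic.

\medskip

\noindent\textbf{Step 3}. We prove the canonical bundle formula (2).

Let $\mathcal H$ be the line bundle on $U$ of translation-invariant $(g,0)$-forms on the fibers. Extend it across $p_i$ by the frame $dz\wedge dw_i$, where $dw_i$ is a nonzero holomorphic volume form on $A_i$. On $X_U$ we have $K_X=f^*(K_{\PP^1}\otimes\mathcal H)$. This identification extends to $X$, because $dz\wedge dw_i\wedge dq$ generates the canonical bundle of $E_i\times A_i$. It remains to show that $\deg\mathcal H=\lambda$.

Extend the symplectic vector bundle $\mathbb V_\R$ across $p_i$ by the single-valued frame obtained by applying $T_{v_i}^{-k_i\arg(q)/2\pi}$ to a flat frame. Up to orientation, the clutching loop of this extension is the loop in Definition \ref{defn:degree}. The first two vectors of the frame are $v_i$ and $v_i'-(\operatorname{Re}\tau)v_i$. On them $dz$ takes the values $1$ and $\sqrt{-1}\operatorname{Im}\tau$, which depend only on $|q|$. So the extension of $\mathbb V_\R$ induces the chosen extension of $\mathcal H$.

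It follows that $\deg\mathcal H=\epsilon\lambda$, with a sign $\epsilon$ that is independent of the factorization and of $g$. For the Hesse pencil we have $\deg\mathcal H=1$, while $\lambda>0$ by Proposition \ref{prop:sandwich}. Hence $\epsilon=1$.

\medskip

\noindent\textbf{Step 4}. We verify (3).

The group $\pi_1(X_U)=V\rtimes\pi_1(U)$ surjects onto $\pi_1(X)$. The factor $\pi_1(U)$ maps to the identity because the zero section extends to a sphere, and each $v_i$ is contractible in $E_i\times A_i$. Thus $\pi_1(X)$ is a quotient of $V/\sum\Z v_i$.

Since $g\ge2$, every fiber has a torus of positive dimension as a factor. All the fibers therefore have Euler characteristic zero, and so does $X$.

Finally, let $C_1,\dots,C_{k_i}$ be the components of the central fiber of $E_i$. The intersection numbers of the divisors $C_j\times A_i$ with the curves $C_l\times\{0\}$ are the numbers $C_j\cdot C_l$, which form a matrix of rank $k_i-1$. Different fibers are disjoint, so $b_2(X)\ge\sum(k_i-1)=m-s$.
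\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cy}]
Apply Theorem \ref{thm:realize} to the factorization \eqref{eq:eight}. The resulting manifold $X_N$ is simply connected, has $c_1=0$, and satisfies $b_2\ge8N-8$. Its Euler characteristic is zero, so $b_3=2b_2+2$.

Suppose that its symplectic form is deformation equivalent to a K\"ahler form. Then $X_N$ is a simply connected compact K\"ahler threefold with $c_1=0$, and such a threefold is projective \cite{Bea83}. By \cite[Corollary 1.4]{HLS26}, the third Betti number of a smooth complex projective threefold with numerically trivial canonical class is bounded by an absolute constant. This leaves only finitely many values of $N$.
\end{proof}

\end{document}
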